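# A short Fourier proof of the Tudor–Yoshida expansion for the fractional Ornstein–Uhlenbeck drift estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tudor and Yoshida used Malliavin calculus to obtain an Edgeworth expansion for the moment estimator of the drift of a fractional Ornstein–Uhlenbeck process with $1/2<H<3/4$. We prove their theorem in full using two one-dimensional integrals, one Fourier inversion and one change of variables. The proof also improves the remainder by a power of $T$ and extends to $0<H\le 1/2$.

## 1. The theorem

Let $B$ be a fractional Brownian motion with Hurst index $H$, let $\sigma>0$, and let
$$dX_t=-\theta X_t\,dt+\sigma\,dB_t,\qquad X_0=x_0\in\mathbb R .$$
The parameter $\theta$ lies in a bounded open set $\Theta$ with $\overline\Theta\subset(0,\infty)$. Put $q=\min(\frac12,3-4H)$ and
$$Q=\int_0^TX_t^2\,dt,\qquad \tilde\theta_T=\Big(\frac{Q}{\sigma^2H\Gamma(2H)T}\Big)^{-1/(2H)} .$$
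Fix a smooth function $\beta$ on $\Theta$ and a point $\theta_*\in\Theta$. The bias-corrected estimator is
$$\hat\theta_T=\tilde\theta_T-T^{-1/2-q}\beta(\tilde\theta_T)$$
if both $\tilde\theta_T$ and this value lie in $\Theta$. Otherwise $\hat\theta_T=\theta_*$.

Let $L$ have the Laplace density $\frac\theta2e^{-\theta|u|}$, and define
$$r(t)=\frac{\sigma^2}{2}\big(E|t+L|^{2H}-|t|^{2H}\big),\qquad h(t)=\int_0^t r(s)r(t-s)\,ds .$$
We shall see that $r$ is the covariance of the stationary solution. Set
$$\mu=r(0)=\sigma^2H\Gamma(2H)\theta^{-2H},\qquad G=-\frac{2H\mu}{\theta},\qquad A=\frac{\sigma^2H(2H-1)}{\theta^2},$$
$$\lambda=\frac{2H+1}{2\theta},\qquad b=\frac{x_0^2-(4H-1)\mu}{2\theta},$$
$$c_0=\frac4{G^2}\int_0^\infty r^2,\qquad c_2=-\frac{4A^2}{G^2(4H-2)(3-4H)},\qquad c_3'=\frac{24}{G^3}\int_0^\infty rh,\qquad c_3=c_3'+3\lambda c_0^2 .$$
For $H\ge2/3$ the integral in $c_3'$ diverges, and we put $c_3'=0$ instead. With $\phi$ the $N(0,c_0)$ density, let
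$$p_T=\phi-\Big[T^{-1/2}\Big(\frac bG+\lambda c_0\Big)-T^{-q}\beta(\theta)\Big]\phi'+\frac{c_2}2T^{4H-3}\phi''-\frac{c_3}3T^{-1/2}\phi''' .$$

**Theorem.** *Let $1/2<H<3/4$ and $N>0$. Uniformly over measurable $g$ with $|g(x)|\le1+|x|^N$,*
$$E\,g\big(\sqrt T(\hat\theta_T-\theta)\big)=\int_{\mathbb R}g\,p_T+O(\eta)\qquad(T\to\infty),$$
*where $\eta=T^{-q-(3-4H)/2}$, multiplied by $\log T$ if $H=2/3$. In particular, the error is $o(T^{-q})$.*

### Previous results

Hu and Nualart [HN] proved the central limit theorem for $\tilde\theta_T$, and [HNZ] treats general $H$. The expansion with error $o(T^{-q})$ is due to Tudor and Yoshida [TY, Theorems 1.1 and 1.2].

Their Theorem 1.2 uses $p_T$, written with the Hermite polynomials $(-1)^k\phi^{(k)}/\phi$. Their main Theorem 1.1 drops the $T^{4H-3}$ term when $H<5/8$ and the $T^{-1/2}$ terms when $H>5/8$. The dropped terms are $o(T^{-q})$, so the theorem above contains both statements. Section 5 checks that the constants agree.

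The proof in [TY] is the only one I know. It splits $Q$ into three Wiener integrals and estimates their pure and mixed gamma factors, using cyclic integrals of order up to six in three regimes of $H$. It then invokes the general expansion theorem of [TY23] and the perturbation theorem of [SY].

More recent work gives Edgeworth expansions on a Wiener chaos [MPS, ENP] and on finite sums of chaoses [M]. These general results rest on Malliavin–Stein theory. They address only the step that corresponds to our Lemma 2, since the estimator is not a polynomial functional.

### What is new

The proof below uses no Malliavin calculus, no stochastic integrals and no earlier limit or expansion theorem. It rests on three observations.

1. The covariance operator of $X$ differs from the stationary one by an operator of bounded trace norm. This replaces all the mixed estimates.
2. Its eigenvalues are nonnegative, so the fourth trace is at most the largest eigenvalue times the third trace. Only the second and third traces need computing, and each is a one-dimensional integral.
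3. Fourier inversion on the lines $\operatorname{Re}z=\pm1$ gives a density estimate with weight $e^{-|x|}$. This one estimate handles measurable test functions, polynomial growth, truncation and the nonlinearity of the estimator.

To my knowledge, the remainder $O(\eta)$ and the extension to $H\le1/2$ in Section 5 are also new. For $1/2<H<2/3$, the remainder is of smaller order than both $T^{-1/2}$ and $T^{4H-3}$. This justifies keeping all the terms of $p_T$, which [TY] suggests on intuitive grounds.

The individual tools are classical. The stationary solution and the decay of its covariance are from [CKM], and comparison with it is common in Berry–Esseen estimates, for example [EC]. For Edgeworth expansions by Fourier inversion see [F, Ch. XVI], and see [LRZ] for long-memory Gaussian sequences. Transferring an expansion by a change of variables is the method of [BG].

### Notation

Throughout, $T$ is large, and constants do not depend on $T$ or $g$. Put
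$$\delta=T^{2H-3/2},\qquad \varepsilon=T^{-q}=\max(T^{-1/2},\delta^2),\qquad \gamma=\frac1{G\sqrt T},\qquad Z=\gamma\,(Q-\mu T).$$
Then $\eta=\varepsilon\delta$, apart from the logarithm at $H=2/3$, and
$$T^{-1/2}\le\varepsilon\le\delta\to0,\qquad \varepsilon^2\le\varepsilon\delta\le\eta\le\varepsilon. \tag{1}$$

## 2. Two traces

Let $K$ be the covariance operator of $X$ on $L^2[0,T]$. It is positive and of trace class. Take an orthonormal basis of eigenvectors, with eigenvalues $\nu_j\ge0$. The coordinates of $X$ in this basis are independent Gaussian variables with variances $\nu_j$ and some means $m_j$. By Parseval's identity,
$$Q=\sum_j(\sqrt{\nu_j}\,\xi_j+m_j)^2,\qquad \xi_j\ \text{i.i.d. }N(0,1). \tag{2}$$
Put $a_j=\gamma\nu_j$ and $d_j=\gamma m_j^2$. All these numbers are $\le0$.

**Lemma 1.** *We have $\max_j|a_j|=O(\delta)$ and $\sum_j|d_j|=O(T^{-1/2})$. Moreover,*
$$EZ=\frac bG\,T^{-1/2}+O(\eta),\qquad 2\sum_j a_j^2=c_0+c_2T^{4H-3}+O(\eta),\qquad 4\sum_j a_j^3=c_3'T^{-1/2}+O(\eta).$$

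*Proof.* **The stationary solution.** Take $B$ two-sided, and define the centred stationary Gaussian process
$$Y_t=\sigma\int_0^\infty\theta e^{-\theta u}(B_t-B_{t-u})\,du .$$
The function $Y_t-\sigma B_t=-\sigma\theta\int_{-\infty}^te^{-\theta(t-s)}B_s\,ds$ has derivative $-\theta Y_t$. So $Y$ solves the same equation as $X$, and
$$X_t=Y_t+\omega(t)(x_0-Y_0),\qquad \omega(t)=e^{-\theta t}. \tag{3}$$
In particular $\sum m_j^2=x_0^2\int_0^T\omega^2=O(1)$, which gives the bound on $\sum|d_j|$.

Let $U,V$ be independent exponential variables of rate $\theta$. The covariance of $B$ gives
$$EY_tY_0=\frac{\sigma^2}2E\big(|t+V|^{2H}+|t-U|^{2H}-|t|^{2H}-|t+V-U|^{2H}\big)=r(t).$$
The last equality holds because the law of $L$ is both the law of $V-U$ and the average of the laws of $V$ and $-U$.

Expand $(t+L)^{2H}$ to second order on the event $|L|\le t/2$. The complementary event contributes an exponentially small amount. Since $EL=0$ and $EL^2=2/\theta^2$,
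$$r(t)=At^{2H-2}+O(t^{2H-3})\qquad(t\to\infty). \tag{4}$$
Hence $|r(t)|\le C\min(1,|t|^{2H-2})$, and $r\in L^2(\mathbb R)$.

**The mean.** Let $L'$ be an independent copy of $L$. The density of $L+L'$ is $\frac\theta4(1+\theta|u|)e^{-\theta|u|}$, so $E|L+L'|^{2H}=(H+1)E|L|^{2H}$. Therefore $\theta\int_0^\infty\omega r=E\,r(L')=H\mu$. By (3),
$$EQ-\mu T=\int_0^T\big[(x_0^2+\mu)\omega^2-2\omega r\big]=b+O(e^{-\theta T}).$$
This gives the formula for $EZ$.

**Reduction to the stationary operator.** Let $R$ be the operator on $L^2[0,T]$ with kernel $r(t-s)$. Then
$$\|R\|\le\int_{-T}^T|r|=O(T^{2H-1})=O(\sqrt T\delta).$$
By (3), the kernel of $K-R$ is
$$\mu\,\omega(s)\omega(t)-\omega(s)r(t)-r(s)\omega(t).$$
These are three rank-one kernels, and $\omega,r\in L^2(0,\infty)$. So the trace norm $\|K-R\|_1$ is $O(1)$. It follows that $\|K\|=O(\sqrt T\delta)$, that is, $\max|a_j|=O(\delta)$.

The identity $K^k-R^k=\sum_{i<k}K^i(K-R)R^{k-1-i}$ gives $|\operatorname{tr}K^k-\operatorname{tr}R^k|\le C(\sqrt T\delta)^{k-1}$. Hence, for $k=2,3$,
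$$\sum_ja_j^k=\gamma^k\operatorname{tr}R^k+O(T^{-1/2}\delta^{k-1})=\gamma^k\operatorname{tr}R^k+O(\eta).$$

**The traces.** Write the traces as integrals over $[0,T]^2$ and $[0,T]^3$. Ordering the variables as $x<x+t$ and as $x<x+s<x+t$, respectively, gives
$$\operatorname{tr}R^2=2\int_0^T(T-t)\,r(t)^2\,dt,\qquad \operatorname{tr}R^3=6\int_0^T(T-t)\,r(t)h(t)\,dt. \tag{5}$$
We use $(T-t)_+=T-\min(t,T)$ and
$$\int_0^\infty\min(t,T)\,t^{-\rho}\,dt=\frac{T^{2-\rho}}{(2-\rho)(\rho-1)}\qquad(1<\rho<2). \tag{6}$$

By (4), the function $t\,|r(t)^2-A^2t^{4H-4}|$ is integrable on $(0,\infty)$. So (6) with $\rho=4-4H$ gives
$$2\gamma^2\operatorname{tr}R^2=c_0+c_2T^{4H-3}+O(T^{-1}).$$

Next,
$$|h(t)|\le C\int_0^t\big(s(t-s)\big)^{2H-2}ds=C't^{4H-3},$$
so $|r(t)h(t)|\le Ct^{6H-5}$. If $H<2/3$, then (6) with $\rho=5-6H$ gives
$$4\gamma^3\operatorname{tr}R^3=c_3'T^{-1/2}+O(\delta^3).$$
If $H\ge2/3$, then $c_3'=0$. Since $rh$ is bounded on $[0,1]$,
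$$|\gamma^3\operatorname{tr}R^3|\le CT^{-1/2}\Big(1+\int_1^Tt^{6H-5}dt\Big).$$
This is $O(\delta^3)$ for $H>2/3$ and $O(\delta^3\log T)$ for $H=2/3$. As $T^{-1}$ and $\delta^3$ are at most $\varepsilon\delta$, all these errors are $O(\eta)$. ∎

## 3. One Fourier inversion

Define
$$P(z)=\frac bG\,T^{-1/2}z+\frac{c_2}2T^{4H-3}z^2+\frac{c_3'}3T^{-1/2}z^3,\qquad f_0=\phi+P\Big(-\frac{d}{dx}\Big)\phi .$$
The coefficients of $P$ are $O(\varepsilon)$. Integration by parts gives $\int e^{zx}f_0(x)\,dx=e^{c_0z^2/2}(1+P(z))$.

**Lemma 2.** *The variable $Z$ has a density $f$, and $|f(x)-f_0(x)|\le C\eta\,e^{-|x|}$ for all $x\in\mathbb R$.*

*Proof.* For large $T$ we have $\max|a_j|\le\frac14$, so $\operatorname{Re}(1-2a_jz)\ge\frac12$ on the strip $|\operatorname{Re}z|\le1$. On this strip, (2) and the one-dimensional Gaussian integral give $M(z):=Ee^{zZ}=e^{\Lambda(z)}$, where
$$\Lambda(z)=-\gamma\mu Tz+\sum_j\Big[-\frac12\log(1-2a_jz)+\frac{d_jz}{1-2a_jz}\Big]. \tag{7}$$
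The passage from finite to infinite sums is justified by domination by $e^{|\gamma|Q}$. This variable is integrable by the same Gaussian integral and monotone convergence.

From now on $z=s+iu$ with $s=\pm1$ and $u\in\mathbb R$. In particular $|z|\ge1$.

**Expansion.** Taylor's formula along the segment $[0,z]$, which lies in the strip, gives for every $u$
$$\Lambda(z)=z\,EZ+z^2\sum a_j^2+\frac43z^3\sum a_j^3+O\Big(|z|^4\sum\big(a_j^4+|a_jd_j|\big)\Big).$$
Because the $a_j$ all have the same sign, Lemma 1 yields
$$\sum\big(a_j^4+|a_jd_j|\big)\le\max|a_j|\,\Big(\Big|\sum a_j^3\Big|+\sum|d_j|\Big)=O(\delta\varepsilon).$$
Thus $w:=\Lambda(z)-c_0z^2/2$ satisfies
$$|w-P(z)|\le C\eta|z|^4,\qquad |w|\le C\varepsilon|z|^4. \tag{8}$$
In particular $M(\pm1)=O(1)$.

**Decay.** Since $\frac12\le1-2a_js\le\frac32$ and $a_jd_j\ge0$,
$$|1-2a_jz|^2\ge(1-2a_js)^2(1+a_j^2u^2),$$
$$\operatorname{Re}\frac{d_jz}{1-2a_jz}-\frac{d_js}{1-2a_js}=-\frac{2a_jd_ju^2}{(1-2a_js)\,|1-2a_jz|^2}\le0 .$$
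By (7), it follows that $|M(z)|\le M(s)\prod_j(1+a_j^2u^2)^{-1/4}$.

Put $\kappa=c_0/50>0$. For large $T$, every $a_j^2\le\kappa$, so Bernoulli's inequality gives $1+a_j^2u^2\ge(1+\kappa u^2)^{a_j^2/\kappa}$. Since $\sum a_j^2/(4\kappa)\to25/4>5$,
$$|M(z)|\le C(1+\kappa u^2)^{-5}\le C'|z|^{-10}. \tag{9}$$
The function $e^{c_0z^2/2}$ obeys a bound of the same form.

**Inversion.** For every complex $w$, we have $|e^w-1-w|\le|w|^2\max(1,|e^w|)$. Multiply by $|e^{c_0z^2/2}|$ and apply (8), (9) and (1):
$$\big|M(z)-e^{c_0z^2/2}(1+P(z))\big|\le C\big(\varepsilon^2|z|^8+\eta|z|^4\big)|z|^{-10}\le\frac{C'\eta}{1+u^2}.$$

The function $u\mapsto M(s+iu)$ is the Fourier transform of the law of $Z$ weighted by $e^{sx}$. It is integrable by (9), so $Z$ has a continuous density $f$. The last display bounds the Fourier transform of $e^{sx}(f-f_0)$. Fourier inversion therefore gives $e^{sx}|f(x)-f_0(x)|\le C\eta$ for both $s=1$ and $s=-1$. ∎

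## 4. One change of variables

*Proof of the Theorem.* Write $F=\sqrt T(\hat\theta_T-\theta)$. Since $Q/(\mu T)=1-2HZ/(\theta\sqrt T)$, we have $\tilde\theta_T=\vartheta(Z/\sqrt T)$, where
$$\vartheta(y)=\theta\,(1-2Hy/\theta)^{-1/(2H)}=\theta+y+\lambda y^2+O(|y|^3)\qquad(y\to0).$$
Let $I=[-T^{1/4},T^{1/4}]$. Because $\Theta$ is open, for large $T$ the default value $\theta_*$ is not used on the event $\{Z\in I\}$. On this event $F=\Psi(Z)$, where
$$\Psi(x)=\sqrt T\big[\vartheta(x/\sqrt T)-\theta\big]-\varepsilon\,\beta\big(\vartheta(x/\sqrt T)\big).$$

Put $v(x)=\lambda T^{-1/2}x^2-\varepsilon\beta(\theta)$. The identity $x^2\phi=c_0^2\phi''+c_0\phi$ shows that
$$p_T=f_0-(v\phi)'. \tag{10}$$
Taylor's formula gives, on $I$,
$$\Psi(x)=x+v(x)+O\big(T^{-1}|x|^3+\varepsilon T^{-1/2}|x|\big),\qquad \Psi'(x)=1+v'(x)+O\big(T^{-1}x^2+\varepsilon T^{-1/2}\big).$$
Thus $\Psi(x)-x$ is uniformly bounded on $I$, and $\Psi'\to1$ uniformly on $I$. So $\Psi$ is increasing on $I$ and $\Psi(I)\supset\frac12I$. By (1), both Taylor remainders are $O(\varepsilon^2(1+|x|)^3)$.

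The difference $p_T-\phi$ is a linear combination of $\phi',\phi'',\phi'''$ with coefficients $O(\varepsilon)$. Within a bounded distance of $x$, the function $\phi$ and each of its derivatives are $O(e^{-2|x|})$. A further Taylor expansion therefore gives, on $I$,
$$p_T(\Psi(x))\,\Psi'(x)=p_T(x)+v(x)\phi'(x)+v'(x)\phi(x)+O(\varepsilon^2e^{-|x|}).$$
By (10) and Lemma 2, the right side equals $f(x)+O(\eta e^{-|x|})$.

Multiply by $g(\Psi(x))$, which is $O(1+|x|^N)$ on $I$. Integrating over $I$ and substituting $y=\Psi(x)$ on the left gives
$$\int_{\Psi(I)}g(y)\,p_T(y)\,dy=E\big[g(F);\,Z\in I\big]+O(\eta).$$

Two tails remain. Lemma 2 gives $f(x)\le Ce^{-|x|}$, and $|F|\le C\sqrt T$ because $\Theta$ is bounded. Hence
$$E\big[|g(F)|;\,Z\notin I\big]\le CT^{N/2}e^{-T^{1/4}} .$$
Also $|g\,p_T|\le Ce^{-|x|}$ and $\Psi(I)\supset\frac12I$, so
$$\int_{\mathbb R\setminus\Psi(I)}|g\,p_T|\le Ce^{-T^{1/4}/2}.$$
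Both tails are $O(\eta)$, and every bound is uniform in $g$. ∎

## 5. Complements

### The constants agree with those of [TY]

Substituting the values of $\mu$, $G$ and $A$ gives
$$c_2=-\frac{(2H-1)\theta^{4H-2}}{2H^2(3-4H)\Gamma(2H)^2},\qquad b=\frac{x_0^2}{2\theta}-\frac{\sigma^2H(2H-1)(4H-1)\Gamma(2H-1)}{2\theta^{2H+1}} .$$
These are the constants $c_2$ and $b_\infty(\theta)$ of [TY]. Our $G$ and $\lambda$ are their $\mathbf G(\theta)$ and $\lambda$.

In [TY], $c_0$ and $c_3'$ are defined as the values at $k=2$ and $k=3$ of
$$C_U(k)=2^kk\,\alpha^k\int_{(0,\infty)^{2k-1}}W_k(0,x_2,\dots,x_{2k})\,dx,\qquad W_k=\prod_{i=1}^ke^{-\theta|x_{2i-1}-x_{2i}|}\,|x_{2i}-x_{2i+1}|^{2H-2}.$$
Here indices are taken modulo $2k$, and $\alpha=\sigma^2H(2H-1)/(2\theta G)$ is their $K_U\alpha_H$.

Two integrations by parts give $E|t+L|^{2H}-|t|^{2H}=2H(2H-1)\theta^{-2}E|t+L|^{2H-2}$. Equivalently,
$$\frac{r(t)}G=\alpha\int_{\mathbb R}e^{-\theta|u|}\,|t-u|^{2H-2}\,du. \tag{11}$$

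Suppose a function $W\ge0$ on $\mathbb R^n$ is invariant under common translations and under a transitive group of permutations of its arguments. Then
$$\int_{\mathbb R^{n-1}}W(0,\cdot)=n\int_{(0,\infty)^{n-1}}W(0,\cdot). \tag{12}$$
To see this, split the integral according to which argument is smallest, and translate that argument to $0$.

The function $W_k$ is invariant under the index maps $i\mapsto i+2$ and $i\mapsto3-i$. Apply (12), and integrate out the even-indexed variables using (11). This gives
$$C_U(k)=2^{k-1}G^{-k}\,r^{*k}(0),$$
where $*$ denotes convolution on $\mathbb R$. By (12) again, $r^{*2}(0)=2\int_0^\infty r^2$ and $r^{*3}(0)=6\int_0^\infty rh$. Hence $C_U(2)=c_0$, and $C_U(3)=c_3'$ for $H<2/3$.

For $H\ge2/3$ the integral $C_U(3)$ diverges. In that range $c_3$ does not occur in [TY, Theorem 1.1], and any finite value may be used in [TY, Theorem 1.2].

### The range $0<H\le1/2$

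**Corollary.** *For $0<H\le1/2$, the Theorem holds with $q=1/2$, $c_2=0$ and $\eta=T^{-1}$.*

*Proof.* Take $\varepsilon=\delta=T^{-1/2}$, so that (1) holds. The derivations of (3), (4), (5) and of the mean are unchanged.

By (4), $|r(t)|\le C(1+|t|)^{-\rho}$ for some $\rho>1$; for $H=1/2$ this uses $A=0$. Hence $\|R\|=O(1)=O(\sqrt T\delta)$, and the reduction from $K$ to $R$ is also unchanged. Moreover,
$$|h(t)|\le2\int_0^{t/2}|r(s)r(t-s)|\,ds\le C(1+t)^{-\rho}.$$
So $t\,r(t)^2$ and $t\,r(t)h(t)$ are integrable on $(0,\infty)$, and (5) gives
$$\operatorname{tr}R^2=2T\int_0^\infty r^2+O(1),\qquad \operatorname{tr}R^3=6T\int_0^\infty rh+O(1).$$
Thus Lemma 1 holds, and Sections 3 and 4 apply word for word. ∎
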